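# The optimal constant in domain monotonicity for Neumann eigenvalues of convex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\alpha_{k,d}$ be the largest constant such that $\mu_k(\Omega)\ge\alpha_{k,d}\,\mu_k(D)$ for all convex domains $\Omega\subset D\subset\mathbb R^d$, where $\mu_k$ is the $k$-th nonzero Neumann eigenvalue. We prove that $\alpha_{k,d}\to1$ as $k\to\infty$ when $d=2$, with a polynomial rate, and that this fails for every $d\ge3$. This answers a question of Freitas and Kennedy. We disprove the formula for $\alpha_{k,2}$ conjectured by Cavallina, Funano, Henrot, Lemenant, Lucardesi and Sakaguchi, and show that optimal planar pairs exist for large $k$. Finally, we determine $\alpha_{k,d}$ up to absolute factors for all $k$ and $d$.

## 1. Known and new results

A *convex domain* is a nonempty bounded open convex set $K$. Its Neumann eigenvalues are $0=\mu_0(K)<\mu_1(K)\le\cdots$. For $k\ge1$ and $d\ge2$ put
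$$\alpha_{k,d}=\inf\Big\{\frac{\mu_k(\Omega)}{\mu_k(D)}:\ \Omega\subset D\subset\mathbb R^d\text{ convex domains}\Big\},\qquad M_k=\alpha_{k,2}.$$
Thus $M_k$ is the infimum of the functional $J_k$ of Cavallina et al. [1]. Write $j_{\nu,1}$ for the first positive zero of the Bessel function of order $\nu$. To my knowledge, the best previous results are the following.

* **First eigenvalue.** Freitas and Kennedy [5] proved $\alpha_{1,d}=\pi^2/(4j_{d/2-1,1}^2)$. The value $M_1=0.4266\ldots$ was found independently in [1].
* **Lower bounds.** The bound for $M_k$ in [1, Theorem 5.8] is of order $1/k$. Funano [6] proved $\alpha_{k,d}\ge(92d)^{-2}$. Filonov improved this to $\alpha_{k,d}\ge\alpha_{1,d}/4$ (see [5, §3]), which gives $M_k\ge0.106$.
* **Upper bounds.** Both [1] and [5] prove
$$M_k\le c_k:=\frac{k^2\pi^2}{(2j_{0,1}+(k-1)\pi)^2}=\Big(1+\frac\gamma k\Big)^{-2},\qquad \gamma=\frac{2j_{0,1}}\pi-1=0.5309\ldots$$
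In every dimension, [5, Proposition 3.1] gives an upper bound for $\alpha_{k,d}$ which is at most $C_k/d^2$ and tends to $1$ as $k\to\infty$.

Freitas and Kennedy ask whether $\alpha_{k,d}\to1$ for each fixed $d$. The authors of [1] conjecture that $M_k=c_k$ (Remark 5.3 there) and suspect that the infimum is not attained.

Below, $c$, $C$ and the constants in $O(\cdot)$ are positive absolute constants.

**Theorem 1 (the plane).**

(a) For all $k\ge2$, $\;M_k\ge1-Ck^{-1/3}\log k$. In particular $M_k\to1$.

(b) For every $k\ge10^5$ we have $M_k<c_k$, and $M_k$ is attained by a pair of convex domains.

(c) $k(1-M_k)\to\infty$. Thus $1-c_k$ does not even give the order of $1-M_k$.

**Theorem 2 (all dimensions).**

(a) For all $d\ge3$ and $k\ge1$, $\;\alpha_{k,d}\le\frac14(1+\alpha_{1,d-1})^2<0.509$.

(b) For all $d\ge2$ and $k\ge1$,
$$c\,\frac{\log^2(1+\min\{k,d\})}{d^2}\ \le\ \alpha_{k,d}\ \le\ C\,\frac{\log^2(1+\min\{k,d\})}{d^2}.$$

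Theorem 2(b) improves the Funano–Filonov bound by an unbounded factor, and it is sharp in $k$ and $d$ simultaneously. The constants are not optimized, and I claim no better numerical lower bound for small $k$. The exact order of $1-M_k$ remains open.

## 2. Standard tools

Let $N_K(t)=\#\{j\ge0:\mu_j(K)\le t^2\}$. Then $N_K(t)=N_{tK}(1)$, and $\mu_k(K)\le t^2$ if and only if $N_K(t)\ge k+1$. We use the following facts about convex domains.

* **Bracketing.** Cut $K$ into finitely many convex pieces $K_i$. Then $N_K\le\sum N_{K_i}$. Also, $N_K$ is at least the sum of the counting functions of any subfamily of pieces, taken with Dirichlet conditions on the cuts.
* **Payne–Weinberger [9].** $\mu_1(K)\ge\pi^2/(\operatorname{diam}K)^2$.
* **Kröger [8].** In the plane, $\mu_k(K)\le(2j_{0,1}+(k-1)\pi)^2/(\operatorname{diam}K)^2$.
* **Continuity [7, §3.7].** Each $\mu_k$ is continuous under Hausdorff convergence of convex domains to a convex domain.

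## 3. Proof of Theorem 1(a)

We approximate $N_K(1)$, uniformly in $K$, by a quantity that is monotone under inclusion. For $h,t>0$ let
$$F(h,t)=\frac1\pi\sum_{j\ge0}\Big(t^2-\frac{\pi^2j^2}{h^2}\Big)_+^{1/2}.$$
This function is nondecreasing in both variables, and $F(h,st)=sF(sh,t)$. Comparing sums with integrals gives
$$\max\Big\{\frac1\pi,\frac h{4\pi}\Big\}\le F(h,1)\le\frac h{4\pi}+\frac1\pi,\tag{1}$$
$$F(h,t_2)-F(h,t_1)\le\frac h{4\pi}(t_2^2-t_1^2)+\frac2\pi(t_2^2-t_1^2)^{1/2}\qquad(t_1<t_2).\tag{2}$$
For (2), note that $s\mapsto(t_2^2-s^2)_+^{1/2}-(t_1^2-s^2)_+^{1/2}$ increases on $[0,t_1]$ and then decreases. Its maximum is $(t_2^2-t_1^2)^{1/2}$, and its integral over $[0,\infty)$ is $\frac\pi4(t_2^2-t_1^2)$.

For a planar convex domain $K$, let $I_K$ be its projection on the $x$-axis and $h_K(x)$ the length of its vertical section. Put
$$W(K)=\int_{I_K}F(h_K(x),1)\,dx.$$
Then $W$ is monotone under inclusion, and $W(tK)\ge tW(K)$ for $t\ge1$.

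Integrals of this kind appear in the asymptotics of Frank and Larson [4] for collapsing convex sets. We need an estimate with a remainder, valid for all aspect ratios.

**Proposition 3.** Let $1\le w\le L$ and $A=Lw\ge3$. Every convex domain $K\subset(0,L)\times(0,w)$ satisfies
$$|N_K(1)-W(K)|\le CA^{2/3}\log A.$$

*Proof.* A convex subdomain of a unit square has exactly one eigenvalue $\le1$, by Payne–Weinberger. So if a convex domain $K'$ lies in an axis-parallel $\ell\times w$ rectangle with $\ell\ge1$, bracketing and (1) give
$$N_{K'}(1)\le4\ell w,\qquad W(K')\le\ell w.\tag{3}$$

**Case 1: $w\ge A^{1/3}$.** Here $L\le A^{2/3}$, and we use Courant's classical argument [2]. Take the maximal open dyadic squares of side at least $1$ contained in $K$. The parent of each meets $\partial K$, a closed curve of length at most $4L$. Hence $O(2^{-i}L)$ of them have side $2^i$, where $1\le2^i\le w$. Up to a null set, the rest of $K$ consists of $O(L)$ convex subdomains of unit squares.

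A square of side $2^i$ has $4^i/(4\pi)+O(2^i)$ eigenvalues $\le1$, for both Dirichlet and Neumann conditions. Bracketing gives
$$N_K(1)=|K|/(4\pi)+O(L\log(2w)).$$
By (1), $W(K)=|K|/(4\pi)+O(L)$. This settles the case.

**Case 2: $w<A^{1/3}$.** If $|I_K|\le A^{1/3}$, use (3). Otherwise cut $I_K$ into $m$ equal intervals of length $\ell\in[A^{1/3},2A^{1/3}]$. Write
$$K=\{(x,y):x\in I_K,\ a(x)<y<a(x)+h(x)\}.$$

Let $J$ be one of the intervals and $K_J$ the part of $K$ above it. The distance from $J$ to $\partial I_K$ is $r\ell$ for an integer $r\ge0$, and each value of $r$ occurs at most twice. The functions $h$ and $w-a$ are concave with values in $[0,w]$. So for $r\ge1$, almost everywhere on $J$,
$$|h'|\le\frac h{r\ell}\le\frac1r,\qquad|a'|\le\frac w{r\ell}\le\frac1r.$$
If $h_J$ is the value of $h$ at the midpoint of $J$, it follows that $h/h_J=1+O(1/r)$ on $J$. Thus the map
$$J\times(0,h_J)\to K_J,\qquad(x,z)\mapsto\big(x,\ a(x)+z\,h(x)/h_J\big)$$
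has differential $\mathrm{Id}+O(1/r)$. For $r\ge r_0$, an absolute constant, it changes Rayleigh quotients by a factor $1+O(1/r)$.

Give the rectangle $J\times(0,h_J)$ Neumann conditions on its horizontal sides, and either Neumann or Dirichlet conditions on its vertical sides. By separation of variables, it has $\ell F(h_J,t)+O(1+h_Jt)$ eigenvalues $\le t^2$. Use this with $t=1\pm C/r$, together with (2). With either condition on the vertical cuts, the number of eigenvalues $\le1$ of $K_J$ is then
$$\ell F(h_J,1)+O\big(w+\ell w/r+\ell/\sqrt r\big).$$
The same formula holds for $W(K_J)$, by (1), (2) and the identity $F(sh_J,1)=s^{-1}F(h_J,s)$.

Now apply bracketing, using (3) for the at most $2r_0$ pieces with $r<r_0$. Summing over $r$ gives
$$|N_K(1)-W(K)|\le C\big(mw+\ell w\log(2m)+\ell\sqrt m\big).$$
Since $m\ell\le L\le A$, we have $mw\le A/\ell\le A^{2/3}$ and $\ell\sqrt m\le\sqrt{\ell A}\le2A^{2/3}$. Also $\ell w\le2A^{2/3}$. ∎

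*Proof of Theorem 1(a).* Let $\Omega\subset D$, scaled so that $\mu_k(\Omega)=1$. Put $L=\operatorname{diam}D$. By Payne–Weinberger, $L\ge\pi$.

Place a diameter of $D$ horizontally, and let $w_0\le L$ be the vertical width of $D$. Then $D$ lies in an $L\times w_0$ rectangle, and $|D|\ge Lw_0/2$. Put $w=\max\{w_0,1\}$ and $A=Lw$. By (3) and (1),
$$k+1\le N_\Omega(1)\le4A,\qquad W(D)\ge\max\Big\{\frac L\pi,\frac{|D|}{4\pi}\Big\}\ge\frac A{8\pi}.$$

For $0<\varepsilon\le1$, apply Proposition 3 first to $(1+\varepsilon)D$ and then to $\Omega$:
$$N_D(1+\varepsilon)\ge(1+\varepsilon)W(D)-CA^{2/3}\log A\ge N_\Omega(1)+\frac{\varepsilon A}{8\pi}-C'A^{2/3}\log A.$$
Take $\varepsilon=8\pi C'A^{-1/3}\log A$, which is $O(k^{-1/3}\log k)$. If $\varepsilon\le1$, we obtain $\mu_k(D)\le(1+\varepsilon)^2$, so $\mu_k(\Omega)/\mu_k(D)\ge1-2\varepsilon$. If $\varepsilon>1$, this last inequality is trivial. ∎

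## 4. Proof of Theorem 1(b) and (c)

For a given $t>0$, write $q_K(u)=\int_K(|\nabla u|^2-t^2u^2)$. If $q_\Omega\le0$ on a $(k+1)$-dimensional subspace of $H^1(\Omega)$, then $\mu_k(\Omega)\le t^2$.

### 4.1. A trapezoid in a rectangle: part (b)

Let $k\ge10^5$, $a=3/20$ and $\ell=k-2a$. Put
$$D=(-a,\ell+a)\times(0,1),\qquad\Omega=\{0<y<1,\ -a(1-y)<x<\ell+a(1-y)\}.$$
Since $D$ is a $k\times1$ rectangle, $\mu_k(D)=\pi^2$. Set
$$\phi=\frac{5\pi}{12},\qquad t=\frac{k\pi-2\phi}\ell=\pi\Big(1-\frac8{15\ell}\Big),\qquad R=t\tan\phi<12.$$
Then $\kappa^2:=\pi^2-t^2<1.1\cdot10^{-4}$.

The function $\cos(tx+\phi)$ satisfies the Robin conditions $f'(0)=-Rf(0)$ and $f'(\ell)=Rf(\ell)$, and it has $k$ zeros in $(0,\ell)$. By Sturm's oscillation theorem, it is the $(k+1)$-th eigenfunction of this Robin problem. So every $f$ in the span of the first $k+1$ eigenfunctions satisfies
$$\int_0^\ell(f'^2-t^2f^2)\le12S,\qquad S:=f(0)^2+f(\ell)^2.$$

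For such $f$ define
$$g(x)=50f(0)\Big(1-\frac x{200}\Big)_++50f(\ell)\Big(1-\frac{\ell-x}{200}\Big)_+ .$$
Let $u=f(x)+g(x)\cos\pi y$ for $0\le x\le\ell$. Extend $u$ continuously to the two end triangles of $\Omega$, independently of $x$. The map $f\mapsto u\in H^1(\Omega)$ is linear and injective.

The middle rectangle contributes to $q_\Omega(u)$ the amount
$$\int_0^\ell(f'^2-t^2f^2)+\frac12\int_0^\ell(g'^2+\kappa^2g^2)\le12S+1250\Big(\frac1{200}+\frac{200\kappa^2}3\Big)S\le28S.$$
The two triangles contribute
$$aS\int_0^1(1-y)\big[2500\pi^2\sin^2\pi y-t^2(1+50\cos\pi y)^2\big]dy=aS\Big(625\kappa^2-\frac{t^2}2-\frac{200t^2}{\pi^2}\Big)\le-29S.$$
Thus $q_\Omega(u)\le0$, and $\mu_k(\Omega)\le t^2$. Since $\gamma<8/15$,
$$M_k\le\Big(1-\frac8{15k}\Big)^2<\Big(1+\frac\gamma k\Big)^{-2}=c_k.$$

To prove attainment, take a minimizing sequence $\Omega_i\subset D_i$ with $\operatorname{diam}D_i=1$. After translating and passing to a subsequence, both closures converge in the Hausdorff metric.

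Suppose that the limit of $\overline{\Omega_i}$ has empty interior. As in [1, Theorem 2.4], cut $\Omega_i$ into at most $k$ convex pieces of diameter at most $1/k+o(1)$. Bracketing and Payne–Weinberger give $\liminf\mu_k(\Omega_i)\ge k^2\pi^2$. Kröger's bound for $D_i$ then gives $M_k\ge c_k$, a contradiction.

So both limits have nonempty interior. By continuity, their interiors attain $M_k$. ∎

### 4.2. Cutting one corner: part (c)

We choose a rectangle with many eigenvalues just above a level $t^2$. Cutting off a corner will push one more eigenvalue down to that level or below.

For an integer $n\ge1$ and $t\in\mathcal I_n=[n+\frac12,n+\frac34]$, put $\xi_j=\sqrt{t^2-j^2}$ for $0\le j\le n$. Note that $\sqrt n\le\xi_j\le n+1$.

**Lemma 4.** Fix $n\ge1$ and $0<\eta\le1/4$. For every sufficiently large $k$ there are $t\in\mathcal I_n$, $L>0$ and positive integers $m_0,\dots,m_n$ with sum $k$ such that
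$$\theta_j:=\pi m_j-L\xi_j\in[\eta,2\eta]\qquad(0\le j\le n).$$

*Proof.* The functions $\xi_0(t),\dots,\xi_n(t)$ are linearly independent. Indeed, a nontrivial relation would have a largest index $j\ge1$ with nonzero coefficient. It would continue analytically to $t>j$, and only $\xi_j'$ would blow up as $t\downarrow j$.

Let $f_j=\xi_j/(\xi_0+\dots+\xi_n)$ and $f=(f_1,\dots,f_n)$. By independence, $p\cdot f$ is a nonconstant analytic function for each $p\in\mathbb Z^n\setminus\{0\}$. It has finitely many critical points in $\mathcal I_n$, so
$$\int_{\mathcal I_n}e^{2i\Lambda p\cdot f(t)}\,dt\to0\qquad(\Lambda\to\infty).$$
By Weyl's criterion, the curves $t\mapsto\Lambda f(t)$ equidistribute in $(\mathbb R/\pi\mathbb Z)^n$. In particular, they meet any given nonempty open set for all large $\Lambda$.

Take $\Lambda=\pi k-\frac32\eta(n+1)$ and $L=\Lambda/\sum_j\xi_j$, so that $L\xi_j=\Lambda f_j$. For large $k$ we can choose $t$ and integers $m_1,\dots,m_n$ with $|\theta_j-\frac32\eta|<\eta/(2n)$ for $j\ge1$.

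Put $m_0=k-\sum_{j\ge1}m_j$. Then $\sum_{j=0}^n\theta_j=\frac32\eta(n+1)$, so $|\theta_0-\frac32\eta|<\eta/2$. Finally, $\pi m_j=\theta_j+L\xi_j>0$ for all $j$. ∎

**Choice of constants.** Consider the analytic function
$$U(X,Y)=\int_0^1(2s-1)\cos\big(X\sqrt{1-s^2}\big)\cos(sY)\,ds=\frac{X^2-Y^2}{12}+O(X^4+Y^4).$$
By this expansion, we can fix $\rho\in(0,1/4]$ such that the triangle $T=\{X,Y>0,\ X+Y<\rho\}$ satisfies
$$2\beta:=\int_T(|\nabla U|^2-U^2)>0.$$

For $t\in\mathcal I_n$ and any $\theta_j\in[0,2\eta]$, define
$$u(x,y)=\sum_{j=0}^nb_j\cos(\xi_jx+\theta_j)\cos jy,\qquad b_j=\frac1n\Big(\frac{2j}n-1\Big).$$
Since $\xi_j/n=\sqrt{1-(j/n)^2}+O(n^{-1/2})$, comparison with Riemann sums gives
$$\|u(\cdot/n)-U\|_{C^1(T)}=O(\eta+n^{-1/2}).$$
We can therefore fix absolute constants $0<\eta\le\min\{1/4,\beta/(8\pi)\}$ and $n_0$ such that, for all these $t$ and $\theta_j$,
$$q_{T/n}(u)\ge\beta\qquad(n\ge n_0).\tag{4}$$

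**The domains.** Fix $n\ge n_0$. For large $k$, take $t,L,m_j,\theta_j$ from Lemma 4 and set
$$a=\rho/n,\qquad D=(0,L)\times(0,\pi),\qquad\Omega=D\cap\{x+y>a\}.$$
We have $L\sum\xi_j=\pi k-\sum\theta_j$ and $\sum\xi_j\ge\pi t^2/4$. Hence $L\to\infty$ as $k\to\infty$, and $Lt^2\le4k$.

**Lower bound for $\mu_k(D)$.** The eigenvalues of $D$ are $j^2+(\pi i/L)^2$ with $i,j\ge0$. Exactly $k$ pairs satisfy $j\le n$ and $i<m_j$. Every other pair gives an eigenvalue that is at least $(n+1)^2$, or at least
$$j^2+(\xi_j+\eta/L)^2\ge t^2+2\eta\sqrt n/L.$$
So for large $k$,
$$\mu_k(D)\ge t^2\Big(1+\frac{\eta\sqrt n}{2k}\Big).\tag{5}$$

**Upper bound for $\mu_k(\Omega)$.** We add a solution of the Helmholtz equation to a space of test functions, a device used by Filonov [3].

The function $u$ solves $-\Delta u=t^2u$, and its normal derivative vanishes on the sides $y=0$, $y=\pi$ and $x=L$. Green's formula gives
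$$q_D(u)=-\int_0^\pi(uu_x)(0,y)\,dy\le\pi\sum_jb_j^2\xi_j\theta_j\le8\pi\eta\le\beta.$$
By (4), $q_\Omega(u)=q_D(u)-q_{T/n}(u)\le0$.

Let $V\subset H^1(\Omega)$ be spanned by the $k$ functions
$$\mathbf 1_{\{x>a\}}\,\sin\Big(\big(i-\tfrac12\big)\pi\,\frac{x-a}{L-a}\Big)\cos jy,\qquad0\le j\le n,\quad1\le i\le m_j.$$
They are orthogonal eigenfunctions of a mixed problem on $(a,L)\times(0,\pi)$. Their eigenvalues are at most $t^2$, because
$$\xi_j(L-a)=\pi m_j-\theta_j-a\xi_j\ge\pi m_j-1>\pi\big(m_j-\tfrac12\big).$$
So $q_\Omega\le0$ on $V$.

Green's formula on $(a,L)\times(0,\pi)$ shows that $u$ is $q_\Omega$-orthogonal to $V$. Also $u\notin V$, since $u$ is analytic and nonzero, whereas elements of $V$ vanish on $\Omega\cap\{x<a\}$. Thus $q_\Omega\le0$ on the $(k+1)$-dimensional space $V\oplus\mathbb Ru$, and $\mu_k(\Omega)\le t^2$.

Together with (5), this gives $\liminf_{k\to\infty}k(1-M_k)\ge\eta\sqrt n/2$. Since $\eta$ is fixed and $n\ge n_0$ is arbitrary, part (c) follows. ∎

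## 5. Proof of Theorem 2

### 5.1. Part (a)

Take convex domains $\omega\subset\omega'\subset\mathbb R^{d-1}$ with $\mu_1(\omega')=1$ and $\mu_1(\omega)=a<1$. Let
$$\Omega=\omega\times(0,k\pi),\qquad D=\omega'\times(0,k\pi).$$
Then $\mu_k(D)=1$.

The spectrum of $\Omega$ contains the two families $(i/k)^2$ and $a+(i/k)^2$, $i\ge0$. For $t=(1+a)/2$ we have $\sqrt{t^2-a}=1-t$, so
$$N_\Omega(t)\ge\lfloor kt\rfloor+\lfloor k(1-t)\rfloor+2\ge k+1.$$
Hence $\alpha_{k,d}\le(1+a)^2/4$. Now let $a\to\alpha_{1,d-1}$, and note that $\alpha_{1,d-1}\le\alpha_{1,2}<0.4267$. ∎

### 5.2. A dimension-free eigenvalue count

Both halves of part (b) use the following consequence of Wang's Harnack inequality [10]. We recall his argument in the proof.

**Lemma 5.** In any dimension, a convex domain $K$ of diameter $\delta$ satisfies $N_K(t)\le e^{2\delta t}$ for all $t>0$.

*Proof.* The claim is equivalent to $\mu_j(K)\ge\log^2(j+1)/(4\delta^2)$ for all $j$. By continuity, we may assume that $K$ is smooth. Its Neumann semigroup $P_s=e^{s\Delta}$ then satisfies the standard gradient estimate $|\nabla P_sv|\le P_s|\nabla v|$ (see [11]).

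Let $f$ be a finite combination of eigenfunctions, and let $x,y\in K$. For $0\le\tau\le s$ put
$$g=P_{s-\tau}f,\qquad x_\tau=x+\tfrac\tau s(y-x),\qquad\psi(\tau)=P_\tau(g^2)(x_\tau).$$
Then
$$\psi'(\tau)\ge P_\tau\Big(2|\nabla g|^2-\frac{2\delta}s|g||\nabla g|\Big)(x_\tau)\ge-\frac{\delta^2}{2s^2}\psi(\tau).$$
So $(P_sf(x))^2\le e^{\delta^2/(2s)}P_s(f^2)(y)$. Averaging over $y$ gives
$$(P_sf(x))^2\le e^{\delta^2/(2s)}\|f\|_2^2/|K|.$$

Let $\varphi_j$ be orthonormal eigenfunctions, and take
$$f=\sum_{\mu_j\le t^2}\varphi_j(x)\varphi_j,\qquad E(x)=\sum_{\mu_j\le t^2}\varphi_j(x)^2.$$
Then $\|f\|_2^2=E(x)$ and $P_sf(x)\ge e^{-st^2}E(x)$. Therefore $E(x)\le e^{2st^2+\delta^2/(2s)}/|K|$. Choose $s=\delta/(2t)$ and integrate in $x$. ∎

### 5.3. The lower bound in part (b)

We refine Funano's Voronoi argument [6], which uses one eigenvalue per cell and one test function per ball. Lemma 5 allows larger cells, and the next lemma supplies $d+1$ test functions per ball.

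**Lemma 6.** Let $D\subset\mathbb R^d$ be a convex domain, and let $x\in D$ and $z\in\overline D$ satisfy $|z-x|=5r>0$. Then there are $d+1$ nonzero functions in $H^1(D)$ that vanish outside pairwise disjoint open subsets of $B(x,2r)$ and have Rayleigh quotients at most $48\pi^2d^2/r^2$.

*Proof.* Let $\sigma(\rho)$ be the measure of $\{\theta\in S^{d-1}:x+\rho\theta\in D\}$. By convexity, $\sigma$ is nonincreasing.

The set $Z=\frac12\big(z+(D\cap B(x,r))\big)$ lies in $D\cap\{y:2r<|y-x|<3r\}$ and has positive volume. Hence
$$2^{-d}\sigma(r)r^d/d\le|Z|\le\sigma(2r)(3r)^d/d.$$
So $\sigma(2r)>0$ and $\sigma(r)\le6^d\sigma(2r)$.

Put $\rho_i=r(1+\frac i{2d})$ for $0\le i\le2d$. On $[\rho_{i-1},\rho_i]$, the ratio of the supremum to the infimum of the radial density $\rho^{d-1}\sigma(\rho)$ is at most
$$\beta_i=\Big(\frac{\rho_i}{\rho_{i-1}}\Big)^{d-1}\frac{\sigma(\rho_{i-1})}{\sigma(\rho_i)}\ge1.$$
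Since $\prod_{i=1}^{2d}\beta_i<12^d$, at least $d+1$ indices satisfy $\beta_i\le12$.

For each such index, take the function $\sin\big(2\pi d(|y-x|-\rho_{i-1})/r\big)$ on the shell $\rho_{i-1}<|y-x|<\rho_i$, extended by zero. Its Rayleigh quotient on $D$ is at most $12(2\pi d/r)^2$. ∎

Now let $\Omega\subset D$ with $\mu_k(\Omega)=1$, and put
$$p=1+\min\{k,d\},\qquad r=\tfrac1{20}\log p.$$
Lemma 5 gives $\operatorname{diam}\Omega\ge\frac12\log(k+1)\ge10r$. So every point of $\Omega$ is at distance exactly $5r$ from some point of $\overline\Omega$.

Choose a maximal set $x_1,\dots,x_P\in\Omega$ with mutual distances at least $4r$. Its Voronoi cells in $\Omega$ are convex and have diameter at most $8r$. By bracketing and Lemma 5,
$$k+1\le N_\Omega(1)\le Pe^{16r}\le P(d+1).$$
The balls $B(x_i,2r)$ are disjoint, so Lemma 6 provides at least $k+1$ test functions on $D$ with essentially disjoint supports. Therefore
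$$\mu_k(D)\le\frac{48\pi^2d^2}{r^2}=\frac{19200\,\pi^2d^2}{\log^2p}.$$
This is the lower bound, with $c=1/(19200\pi^2)$. ∎

### 5.4. The upper bound in part (b)

We need a body that contains a large $m$-dimensional cube but has few low eigenvalues.

**Lemma 7.** Let $m,n\ge1$, $\varepsilon=1/(3n)$ and
$$G=\{(x,y)\in\mathbb R^m\times\mathbb R^n:\ |x|+|y|/\varepsilon<1\}.$$
Then $N_G(n/6)\le e^{5m}$.

*Proof.* Let $r_0=2m/n$ and $G_0=G\cap\{|x|<r_0\}$. The vector field
$$X=\min\Big\{1,\frac{|x|}{r_0}\Big\}\Big(\frac x{|x|},\ -\frac y{1-|x|}\Big)$$
is tangent to $\partial G$ almost everywhere, and $|X|\le\sqrt{1+\varepsilon^2}\le1.1$. On $G_0$ we have $\operatorname{div}X\le m/r_0=n/2$. On the rest of $G$,
$$\operatorname{div}X=\frac{m-1}{|x|}-\frac n{1-|x|}\le-\frac n2.$$

For $f\in C^1(\overline G)$, integrate $\operatorname{div}(f^2X)$ over $G\cap\{|x|<1-\eta\}$, where $X$ is Lipschitz. The boundary term is $O_{f,G}(\eta^n)$. Letting $\eta\to0$ gives
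$$\frac n2\|f\|^2_{L^2(G)}\le n\|f\|^2_{L^2(G_0)}+2.2\,\|f\|_{L^2(G)}\|\nabla f\|_{L^2(G)}.\tag{6}$$
By density, (6) holds for all $f\in H^1(G)$.

The convex domain $G_0$ has diameter at most $2r_0+2\varepsilon\le5m/n$. By Lemma 5, $N_{G_0}(n/2)\le e^{5m}$.

Suppose that $N_G(n/6)>e^{5m}$. By counting dimensions, there is $f$ with $\|f\|_{L^2(G)}=1$ and $\|\nabla f\|_{L^2(G)}\le n/6$ whose restriction to $G_0$ is orthogonal to all eigenfunctions of $G_0$ with eigenvalue at most $n^2/4$. Then
$$\|f\|_{L^2(G_0)}^2\le4n^{-2}\|\nabla f\|_{L^2(G)}^2\le\tfrac19.$$
Now (6) gives $\frac12\le\frac19+\frac{2.2}6<0.48$, a contradiction. ∎

Put $s=\min\{k,d\}$. Suppose first that $s<e^5$. If $k<e^5$, the upper bound follows from $\alpha_{k,d}\le C_k/d^2$ [5, Proposition 3.1]. If $d<e^5$, it follows from $\alpha_{k,d}\le1$.

Now suppose that $s\ge e^5$, and set
$$m=\lfloor\tfrac15\log s\rfloor,\qquad n=d-m-1,\qquad z=ke^{-5m},\qquad L=3\pi z/n.$$
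Then $m\ge1$, $e^{5m}\le s<e^{10m}$, $n\ge d/2$ and $z\ge1$.

Let $G$ be as in Lemma 7. Let $Q\subset\mathbb R^m$ be the centred open cube of side $m^{-1/2}$, and let $B\subset\mathbb R^n$ be the centred open ball of radius $\varepsilon/2$. Then
$$\Omega=Q\times B\times(0,L)\ \subset\ D=G\times(0,L)\ \subset\ \mathbb R^d.$$

By separation of variables and Lemma 7,
$$N_D(n/6)\le e^{5m}\big(1+\lfloor z/2\rfloor\big)\le e^{5m}z=k.$$
Hence $\mu_k(D)>n^2/36\ge d^2/144$.

The eigenvalues of $Q$ are $\pi^2m|\nu|^2$ with $\nu\in\mathbb Z_{\ge0}^m$. Put $b=\lfloor e^{15}\rfloor$. Using only $\nu\in\{0,\dots,b\}^m$, we obtain
$$N_\Omega\big(\pi\sqrt{b^2m^2+1}\big)\ge(b+1)^m(1+\lfloor L\rfloor)>e^{15m}\max\{1,L\}.$$
The right side exceeds $k$. Indeed, if $k\le d$, then $k<e^{10m}$. If $k>d$, then $n<d<e^{10m}$, so $e^{15m}L=3\pi ke^{10m}/n>k$.

Thus $\mu_k(\Omega)\le\pi^2(b^2m^2+1)$, and
$$\alpha_{k,d}\le\frac{144\pi^2(b^2m^2+1)}{d^2}\le C\,\frac{\log^2(1+s)}{d^2}.$$
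This completes the proof of Theorem 2. ∎
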